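\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Fusion Rules for Toroidal Transfer Matrices as a Dynamical System
on the Three-Component Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the fusion rules for the generic MacMahon transfer matrices of the
quantum toroidal algebra of $gl_1$, which carry three arbitrary Young
diagrams. A product of two of them is a multiplicity-free sum of irreducible
transfer matrices indexed by non-crossing pairings. They satisfy higher Hirota
equations, namely the Pl\"ucker relations of the three-component Sato
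Grassmannian, and these generate all their algebraic relations. The equation
of Lipan, Wiegmann and Zabrodin for one diagram and the series $A_{k-1}$ is
recovered as a degeneration. We also give the general solution of the bilinear
equations.
\end{abstract}

\section{Introduction}

In a quantum integrable chain, each auxiliary module $V$ gives a transfer
matrix ($T$-matrix)
\begin{equation}
T_V=\operatorname{tr}_V\big(p^{\deg}L_{N,V}\cdots L_{1,V}\big),
\end{equation}
where the $L_{i,V}$ are Lax operators and $p$ is a twist parameter. These
operators commute. They are additive in exact sequences and multiplicative in
tensor products. Thus an identity in the Grothendieck ring of auxiliary modules
is a functional relation valid for every chain, a {\it fusion rule}.

For the series $A_{k-1}$, Lipan, Wiegmann and Zabrodin \cite{LWZ} found a
bilinear fusion rule for every Young diagram $\lambda$. If the box of content
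$m$ carries the spectral parameter $u+2m$, it reads
\begin{equation}\label{LWZ}
T_\lambda(u)T_\lambda(u+2)=T_{\lambda+1}(u)T_{\lambda-1}(u+2)
+\sum_{r:\ \lambda_r>\lambda_{r+1}}T_{\lambda^{-r}}(u)T_{\lambda^{+r}}(u+2).
\end{equation}
Here $\lambda$ has $\ell$ rows, $\lambda\pm1=(\lambda_1\pm1,\dots,\lambda_\ell\pm1)$, and
\[
\lambda^{+r}=(\lambda_1,\dots,\lambda_r,\lambda_r,\lambda_{r+1}+1,\dots,\lambda_\ell+1),\qquad
\lambda^{-r}=(\lambda_1,\dots,\lambda_{r-1},\lambda_{r+1}-1,\dots,\lambda_\ell-1).
\]
They recognized \eqref{LWZ} as a higher Hirota equation and as a Pl\"ucker relation.

This case is now well understood. Further bilinear relations were given in
\cite{Kleber,MY}. The $T_\lambda$ form a tau-function of the modified KP
hierarchy, also for $gl(m|n)$ \cite{AKLTZ}. The Grothendieck ring has been
identified with a quotient of the coordinate ring of a Grassmannian \cite{HL}.
For a product of two modules labelled by Young diagrams, the irreducibility
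criterion \cite{LNT} and the composition factors \cite{Gur} are known.

Much less is known for the quantum toroidal algebra of $gl_1$. Its MacMahon
modules \cite{FJMM1} are infinite dimensional and carry {\it three} Young
diagrams, and the shifts of the spectral parameter fill a two-dimensional
lattice. The $T$-matrices and a $TQ$ relation were constructed in \cite{FJMM2}.
Recent work treats cluster structures on the finite type modules of that paper,
and $T$-systems for coloured plane partitions \cite{recent}.

In this paper we determine the fusion rules of the MacMahon modules. We extend
\eqref{LWZ} to three arbitrary diagrams and arbitrary lattice shifts
(Theorem~1), and decompose each bilinear term into irreducible $T$-matrices
(Theorem~2). We solve the bilinear equations (Theorem~3) and prove that they
imply all other relations (Theorem~4).

Without the spectral parameter, the character of a MacMahon module is the
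topological vertex \cite{ORV}. Its three-component KP property was conjectured
in \cite{ADKMV} and proved in \cite{WYZ}. A three-term relation for it was
derived from dimers in \cite{JWY}. These are the closest precursors of
Theorem~1. The device used to prove it, superposing two dimer coverings and
sorting by the resulting pairing, comes from \cite{Kleber,Kuo,Lam}. The main
new step is the proof that each pairing gives one irreducible module.

Sec.\,2 introduces the Hirota equations. Sec.\,3 states the fusion rules and
recovers \eqref{LWZ}. Sec.\,4 states the general solution and the completeness
theorem. Sec.\,5 collects facts on Grassmannians and dimers, and the proofs
occupy Secs.\,6 and 7.

\section{Three-Component Hirota Equations}

Let $\HH=\{1,2,3\}\times(\ZZ+\frac12)$, ordered lexicographically. We call its
three parts {\it legs} and read the leg index modulo 3. We consider subsets
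$I\subset\HH$ that differ from $\{(i,m):m<0\}$ in finitely many points. Points
of $I$ are {\it particles} and the other points are {\it holes}. The $i$-th leg
of $I$ is
\begin{equation}\label{maya}
\{\,c_i+\lambda^{(i)}_j-j+\tfrac12:\ j\ge1\,\}
\end{equation}
for a unique integer $c_i$ and a unique Young diagram $\lambda^{(i)}$. The
{\it charge} of $I$ is $c_1+c_2+c_3$. A subset of charge zero is a {\it state}.
We write it as $I=(\lambda^{(1)},\lambda^{(2)},\lambda^{(3)};c)$, where $c$
belongs to the triangular lattice $\Lambda=\{c\in\ZZ^3:c_1+c_2+c_3=0\}$. This
lattice is generated by
\[
\ep_1=(0,-1,1),\qquad \ep_2=(1,0,-1),\qquad \ep_3=(-1,1,0).
\]

The Hirota equations have one unknown $t_I$ for each state. For subsets $A$
and $B$ of charges $-1$ and $+1$ they require
\begin{equation}\label{H}
\sum_{b\in B\setminus A}(-1)^{r(b)}\,t_{A\cup b}\,t_{B\setminus b}=0,
\end{equation}
where $r(b)$ is the position of $b$ in the finite ordered set $A\triangle B$.
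The shortest nontrivial equations involve six states that agree away from four
points $a_1<a_2<a_3<a_4$. Listing the two occupied points, we have
\begin{equation}\label{three}
t_{a_1a_3}t_{a_2a_4}=t_{a_1a_2}t_{a_3a_4}+t_{a_1a_4}t_{a_2a_3}.
\end{equation}

The system \eqref{H} is the fermionic form of the three-component KP hierarchy
\cite{KvdL}. Up to a sign depending on $c$, the $t_I$ are the coefficients of
the tau-function in the basis of products of three Schur functions.

\section{Bilinear Fusion Rules}

Fix $q_1,q_2,q_3$ with $q_1q_2q_3=1$ and no other multiplicative relation. We
use the quantum toroidal algebra $\mathcal E$ and its category $\mathcal O$ as
in \cite{FJMM2}; our $q_i$ are the inverses of the parameters there. The
generators $H_r$ ($r\ne0$) commute, and the other relations we need are
\begin{equation}\label{rel}
[H_r,E_n]=-\tfrac1rE_{n+r},\qquad [H_r,F_n]=\tfrac1rF_{n+r},\qquad
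\kappa_1[E_n,F_0]=\psi^+_n-\psi^-_n .
\end{equation}
Here $\kappa_r=\prod_i(1-q_i^{-r})$ and
$\psi^\pm(z)=\sum_n\psi^\pm_nz^{-n}=\psi_0^\pm\exp\sum_{r>0}\kappa_rH_{\pm r}z^{\mp r}$.
Modules are graded so that $F_n$ raises the degree by one.

A joint eigenvalue of $\psi^\pm(z)$ is a rational function $\Psi(z)$. We record
it as a monomial, writing the symbol $Q(a)$ for the factor $a^{-1/2}(1-a/z)$,
with square roots fixed once and for all. The $q$-character $\chi(V)$ is the
sum of these monomials with multiplicities, each weighted by $p^{\deg}$. By
\cite{FJMM2}, $\chi$ is an injective ring homomorphism on the completed
Grothendieck ring, and $V\mapsto T_V$ is a ring homomorphism. Hence
{\it identities between $q$-characters are fusion rules}. For a chain of Fock
modules, the eigenvalues of $T_V$ arise from $\chi(V)$ by substituting Baxter
polynomials for $Q$, with known scalar factors.

Fix $u\in\CC^\times$. For $x\in\ZZ^3$ put $\bar x=\sum x_i\ep_i$ and
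$u_{\bar x}=uq_1^{x_1}q_2^{x_2}q_3^{x_3}$. For $c\in\Lambda$ put
\begin{equation}\label{Xy}
X_c=\frac{p^{P(c)}}{Q(u_c)},\qquad P(c)=\tfrac12c_1(c_1-1)c_2,\qquad
y_c=\prod_{i=1}^3\frac{X_{c+\ep_i}}{X_{c-\ep_i}}
=p\prod_{i=1}^3\frac{Q(u_c/q_i)}{Q(u_cq_i)} .
\end{equation}
The last equality uses $\sum_i(P(c+\ep_i)-P(c-\ep_i))=1$. The monomials $y_c/p$
are multiplicatively independent, because the group ring of $\Lambda$ has no
zero divisors.

Let $I$ be a state and $\NN=\{0,1,\dots\}$. The $i$-th {\it cylinder} of $I$
consists of the boxes $x\in\NN^3$ with $x_{i+1}<\lambda^{(i)}_{x_{i+2}+1}$. Let
$\pi_I$ be the union of the three cylinders. A {\it plane partition of type
$I$} is a lower set $\pi\subset\NN^3$ obtained by adding finitely many boxes to
$\pi_I$. Define finitely many nonzero integers $\theta_x$ by
\begin{equation}\label{theta}
(1-z_1)(1-z_2)(1-z_3)\sum_{x\in\NN^3\setminus\pi}z^x=\sum_x\theta_xz^x,
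\end{equation}
and set
\begin{equation}\label{tau}
\wt(\pi)=\prod_xX_{c+\bar x}^{\theta_x},\qquad
\tau_I=\sum_{\pi\text{ of type }I}\wt(\pi).
\end{equation}
Adding a box $x$ multiplies the weight by $y_{c+\bar x}$. So $\tau_I$ is a
Laurent series in $p$ with leading term $\wt(\pi_I)$. For three empty diagrams
we get the {\it vacuum} $\tau_{\emptyset;c}=X_c(1+y_c+\cdots)$.

Let $v\in\CC^\times$ differ from all $u_f$, $f\in\Lambda$. By \cite{FJMM1}
there is an irreducible module with a basis labelled by the plane partitions of
type $I$, on which $\psi^\pm(z)$ have the eigenvalues $Q(v)\wt(\pi)|_{p=1}$.
This is the MacMahon module with spectral parameter $u_c$ and generic level
$K=v/u_c$. (To pass from the lowest weight convention of \cite{FJMM1},
interchange $E$ and $F$.) We shift its grading and denote the result by
$M_I(v)$, so that
\[
\chi(M_I(v))=Q(v)\,\tau_I .
\]

\begin{theorem}\label{T1}
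The series $\tau_I$ satisfy all the equations \eqref{H}. Hence so do the
$T$-matrices of the modules $M_I(v)$.
\end{theorem}

The next theorem decomposes the individual terms of \eqref{H}. For states $I,J$
put $\Delta=I\triangle J$. A non-crossing pairing of the ordered set $\Delta$
is {\it compatible} with $(I,J)$ if each pair has one point in $I$ and one in $J$.

\begin{theorem}\label{T2}
Assume also that $\sum_i(q_i+q_i^{-1})\ne6$, and let $v,v'$ differ from all
$u_f$. Then $M_I(v)\otimes M_J(v')$ has finite length, and in the Grothendieck ring
\begin{equation}\label{decomp}
[M_I(v)]\,[M_J(v')]=\sum_{\sigma\text{ compatible with }(I,J)}[L_\sigma].
\end{equation}
The modules $L_\sigma$ are irreducible and pairwise non-isomorphic. They depend
on $I,J$ only through $I\cap J$ and $I\cup J$, and
$\chi(L_\sigma)=Q(v)Q(v')Z_\sigma$ with $Z_\sigma$ given by \eqref{Z}. The
tensor product is irreducible if and only if $I\setminus J$ is a cyclic
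interval of $\Delta$.
\end{theorem}

Let us write out the analogue of \eqref{LWZ}. Take $I=(\lambda,\mu,\nu;c)$ and
$J=(\lambda,\mu,\nu;c')$ with $c'=c+\ep_2$. Thus $J$ is obtained by shifting
the first leg by $+1$ and the third by $-1$. The points of $\Delta$ belong
alternately to $J$ and $I$. The first of them, $a$, is the lowest hole in the
first leg of $I$. Apply \eqref{H} with $A=J\setminus a$ and $B=I\cup a$, and
read off the diagrams from \eqref{maya}:
\begin{equation}\label{HH}
\begin{split}
\tau_{\lambda,\mu,\nu;c}\,\tau_{\lambda,\mu,\nu;c'}
={}&\sum_{j:\ \nu_{j-1}>\nu_j}
\tau_{\lambda+1,\mu,\nu^{\downarrow j};c}\,\tau_{\lambda-1,\mu,\nu^{\uparrow j};c'}\\
&+\sum_{r:\ \lambda_r>\lambda_{r+1}}
\tau_{\lambda^{-r},\mu,\nu;c}\,\tau_{\lambda^{+r},\mu,\nu;c'} .
\end{split}
\end{equation}
Here $\nu_0=\infty$ and
\[
\nu^{\downarrow j}=(\nu_1-1,\dots,\nu_{j-1}-1,\nu_j,\nu_j,\nu_{j+1},\dots),\qquad
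\nu^{\uparrow j}=(\nu_1+1,\dots,\nu_{j-1}+1,\nu_{j+1},\dots).
\]
If the right side has $N$ terms, then by Theorem~\ref{T2} the left side has
$C_N=\frac1{N+1}\binom{2N}N$ irreducible components.

Another case of Theorem~\ref{T1} shifts the spectral parameter along the
cylinder itself. For a single row $(s)$ in the first leg, \eqref{three} gives
\begin{equation}\label{QQ}
\tau_{(s);c+\ep_1}\,\tau_{\emptyset;c}-\tau_{(s);c}\,\tau_{\emptyset;c+\ep_1}
=\tau_{(s-1);c-\ep_3}\,\tau_{\emptyset;c-\ep_2}.
\end{equation}
The four points are the lowest hole and highest particle of leg 1, the highest
particle of leg 2, and the lowest hole of leg 3. For $s=1$ this has the shape
of a $Q\widetilde Q$ relation \cite{FH}.

Now we recover \eqref{LWZ}. Put $\mu=\nu=\emptyset$ in \eqref{HH}. The part
$x_1\ge x_3$ of the cylinder is a union of rays, one for each box of $\lambda$.
The ray of a box of content $m$ contributes to the weight a monomial that
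depends only on $c+m\ep_2$. Therefore
\[
\tau_{\lambda,\emptyset,\emptyset;c}=X_c\prod_{\square\in\lambda}w_{c+m(\square)\ep_2}\cdot G_\lambda(c),
\]
where the power series $G_\lambda$ in the $y_f$ counts the remaining boxes. The
multiset of points $c+m\ep_2$ and $c'+m\ep_2$ is the same in every term of
\eqref{HH}. So $G$ satisfies the same equation, in the independent variables $y_f$.

Set $y_f=0$ unless $0<f_2-c_2<k$. A surviving plane partition is determined by
its slices $x_3-x_1=d$ for $0\le d\le k$. These form a chain of interlacing
diagrams from $\lambda$ to $\emptyset$, that is, a semistandard tableau with
entries at most $k$. A box of content $m$ and entry $j$ has weight
$\xi_j(c+m\ep_2)$, where
\[
\xi_j(f)=w_f\prod_{d=1}^{k-j}y_{f+d\ep_3}
\]
and we have restored $w$ as an arbitrary function. This is the tableau sum for
$T_\lambda(u)$ in the series $A_{k-1}$ \cite{BR}, with $k$ arbitrary functions
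$\xi_j$. It vanishes when $\lambda$ has more than $k$ rows. Thus \eqref{HH}
degenerates to \eqref{LWZ} together with its boundary condition.

\section{General Solution to the Hirota Equations}

The toroidal problem has no bound on the number of rows. Its place is taken by
a condition at $p=0$. Let $d(I)$ be the exponent of $p$ in $\wt(\pi_I)$. Let
$\Bbbk$ be any field, for instance the meromorphic functions of $u$. The
boundary condition is
\begin{equation}\label{bc}
t_I\in p^{d(I)}\,\Bbbk[[p]]^\times\quad\text{for every state }I.
\end{equation}

\begin{theorem}\label{T3}
Every solution of \eqref{H} and \eqref{bc} is given by \eqref{tau}, for a
unique function $c\mapsto Q(u_c)$ from $\Lambda$ to $\Bbbk[[p]]^\times$. The
vacuum values $t_{\emptyset;c}$ can be prescribed arbitrarily subject to
\eqref{bc}, and they determine the solution.
\end{theorem}

So the bilinear equations alone reproduce the sum over plane partitions. They
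also account for all other relations.

\begin{theorem}\label{T4}
The ideal of polynomial relations among the $\tau_I$, with coefficients in
$\CC$ or in $\CC((p))$, is generated by the equations \eqref{H}. In particular,
for fixed $v$ the $\CC$-algebra generated by the classes $[M_I(v)]$ is the
homogeneous coordinate ring of the three-component Sato Grassmannian.
\end{theorem}

\section{Grassmannians and Dimer Coverings}

Put $k=3n$ and $W=\{(i,m):-n<m<2n\}$. The states that agree with $\{m<0\}$
outside $W$ correspond to the $k$-element subsets of the $3k$-element set $W$.
Any finite family of states is of this kind for large $n$. The equations
\eqref{H} among these states are the Pl\"ucker relations of the Grassmannian of
$k$-planes in a $3k$-dimensional space. In characteristic zero they generate
the prime ideal of its affine cone \cite[Ch.\,VII]{HP}. The cone has dimension
$2k^2+1$.

We also need the usual description of plane partitions by dimers
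\cite{ORV,JWY}. The arrows $f\to f+\ep_i$ cut the plane of $\Lambda$ into
triangles. A {\it covering} is a set of arrows, called dimers, that contains
exactly one side of every triangle. It is a perfect matching of the dual
honeycomb graph, whose hexagons are the points of $\Lambda$. The six arrows
incident to $f$ are its {\it spokes}, and the six arrows joining its neighbours
form its {\it rim}.

A covering has a height function $h$, defined up to a constant, which changes
by $-2$ along dimers and by $+1$ along other arrows. Consequently:
\begin{equation}\label{incr}
\parbox{0.82\textwidth}{for given neighbours $f,f'$, the increment $h(f')-h(f)$ has two
possible values; they differ by 3 and have opposite signs.}
\end{equation}
A height function can therefore be raised by 3 at a local minimum, or lowered
by 3 at a local maximum.

A plane partition $\pi$ of type $I$ has the height function
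\[
h(f)=\min\{x_1+x_2+x_3:\ x\in U,\ c+\bar x=f\},\qquad U=\NN^3\setminus\pi .
\]
Adding a box raises $h$ by 3 at one point. Far from $c$, the boundary of $U$
consists of three coordinate planes and the three cylinders. This gives the
following picture outside a bounded set. Attach to $(i,m)\in\HH$ the
{\it half-strip} of triangles between the lines $f_i=m\pm\frac12$, running to
infinity in the direction $\ep_i$. Its dimers are its arrows of direction
$\ep_{i+1}$ if $(i,m)$ is a particle, and those of direction $\ep_{i+2}$ if it
is a hole. Away from finitely many half-strips, the dimers in the sector between
$\ep_{i+1}$ and $\ep_{i+2}$ are the arrows of direction $\ep_i$. The cyclic
order of the half-strips at infinity is the order of $\HH$.

Conversely, every covering with this behaviour at infinity comes from a unique
plane partition of type $I$. Indeed, normalize its height to agree with that of
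$\pi_I$ far away. Then $U=\{x:\sum x_i\ge h(c+\bar x)\}$ is an upper set of
$\ZZ^3$ that differs finitely from $U_I=\NN^3\setminus\pi_I$. Every
$x\notin U_I$ starts an infinite positive coordinate ray that misses $U_I$, so
$U\subset U_I$.

The weight is local. Write $\wt(\pi)=\prod_fX_f^{n_f}$. By \eqref{theta},
\[
\theta_x=\sum_{S\subset\{1,2,3\}}(-1)^{|S|}\,1_U(x-e_S),
\]
where $e_S$ is the sum of the unit vectors indexed by $S$. Sum this over the
line $c+\bar x=f$. The terms $S=\emptyset$ and $S=\{1,2,3\}$ together give 1.
The terms $\{i\}$ and $\{i,i+1\}$ give $-1$ if the rim arrow
$f+\ep_{i+2}\to f-\ep_i$ is a dimer, and 0 otherwise. One may equally pair
$\{i\}$ with $\{i,i-1\}$. Hence
\begin{equation}\label{local}
n_f=1-\#\{\text{dimers among three alternate arrows of the rim of }f\},
\end{equation}
for either choice of the three arrows.

\section{The Pl\"ucker Relations for MacMahon Modules}

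{\bf Proof of Theorem \ref{T1}.} Fix states $I,J$, with $|\Delta|=2N$. A
{\it double covering} $\omega$ is a multiset of arrows with total multiplicity
two on each triangle, which far away is the sum of coverings of types $I$ and
$J$. Its arrows of multiplicity one form disjoint {\it curves} in the honeycomb
graph. These are $l(\omega)<\infty$ loops and $N$ infinite paths. The ends of
the paths are the half-strips of $\Delta$, so they define a non-crossing
pairing $\sigma(\omega)$. Define $n_f(\omega)$ by \eqref{local} with 2 in place
of 1, counting multiplicities, and put
\begin{equation}\label{Z}
Z_\sigma=\sum_{\omega:\ \sigma(\omega)=\sigma}2^{l(\omega)}\wt(\omega),\qquad
\wt(\omega)=\prod_fX_f^{n_f(\omega)} .
\end{equation}
These objects depend only on $I\cap J$ and $I\cup J$.

To write $\omega=D+D'$ as a sum of two coverings, one assigns the edges of each
curve alternately to $D$ and $D'$, in one of two ways. Colour the triangles
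black and white, and walk along a path. All its $D$-edges lead from black to
white, or all from white to black. On the other hand, walking outwards along a
half-strip $(i,m)$, one crosses the arrows $\ep_{i+1}$ with a change of colour
that is independent of $(i,m)$, by translation and rotation symmetry. The walk
goes inwards at one end and outwards at the other. So exactly one of the two
ends is a particle of $D$.

It follows that $\omega$ has $2^{l(\omega)}$ splittings of type $(I,J)$ if
$\sigma(\omega)$ is compatible with $(I,J)$, and none otherwise. By
\eqref{local}, $\wt(\omega)=\wt(D)\wt(D')$. Thus
\begin{equation}\label{TL}
\tau_I\tau_J=\sum_{\sigma\text{ compatible with }(I,J)}Z_\sigma .
\end{equation}

All terms of \eqref{H} have the same intersection and union. A pairing $\sigma$
is compatible with $(A\cup b,B\setminus b)$ exactly when it has just one pair
inside $B\setminus A$ and $b$ belongs to that pair. So $Z_\sigma$ occurs in no
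term or in two. The two ends of a pair have positions of opposite parity, since
$\sigma$ is non-crossing. The two occurrences cancel. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T4}.} It is enough to treat the states in a window
$W$ of Sec.\,5. By Theorem~\ref{T1}, their $\tau_I$ generate a quotient of a
domain of dimension $2k^2+1$. The kernel is zero if $2k^2+1$ of the $\tau_I$
are algebraically independent. For this it suffices that their leading
monomials in $Q$ be multiplicatively independent, as one sees from the lowest
order in $p$ of a relation.

Use the coordinates $(c_1+n,c_2+n,c_3+n)$ on $\Lambda$; their sum is $k$. First
take the $\binom{k+2}2$ vacua at the points with non-negative coordinates. (On
the Grassmannian these are the coordinates of a triple of flags \cite{FG}.)
Their leading monomials are the $X_c$.

Next, for $l,s\ge1$ with $l+s\le k$, take $c=(l,k-l,0)$ and put in the first leg
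the rectangle with $l$ rows of length $s$. This state lies in the window. By
\eqref{theta} its leading monomial is
\[
\frac{X_{c+s\ep_2}X_{c+l\ep_3}}{X_{c+s\ep_2+l\ep_3}}
=\frac{X_{(l+s,\,k-l,\,-s)}\,X_{(0,k,0)}}{X_{(s,k,-s)}} .
\]
Take also the cyclic images of these states in the other two legs. The variable
$X_{(l+s,k-l,-s)}$ occurs in no other monomial of our list, and the same holds
for its cyclic images. So the monomials are independent. Their number is
$\binom{k+2}2+3\binom k2=2k^2+1$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T3}.} By Theorem~\ref{T1}, every function $Q$ gives
a solution. We have $\tau_{\emptyset;c}=p^{P(c)}Q(u_c)^{-1}(1+O(p))$, and each
coefficient involves finitely many $Q(u_f)$. So the equations
$\tau_{\emptyset;c}=t_{\emptyset;c}$ have a unique solution $Q$, found order by
order in $p$.

It remains to show that the vacuum values determine every $t_I$. We use
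induction on $\|I\|$, the total number of boxes plus the total number of rows
in the three diagrams. Filling the lowest hole of a leg deletes the first
column of its diagram. Removing the highest particle deletes the first row. If
there are at least two rows, removing the second highest particle gives
$(\lambda_1+1,\lambda_3,\lambda_4,\dots)$. On a non-empty diagram each of these
operations lowers $\|\cdot\|$. The first two leave an empty diagram empty.

If some diagram has at least two rows, apply \eqref{three} to its two highest
particles, its lowest hole, and the lowest hole of another leg. If two diagrams
are non-empty, apply \eqref{three} to the highest particle and the lowest hole
of each. In both cases the other five states are smaller than $I$. Their values
are nonzero, so $t_I$ is determined.

The remaining case is a single row $(s)$, say in the first leg. Put
$\rho_c=t_{(s);c}/t_{\emptyset;c}$. Equation \eqref{QQ} for $t$ and the
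induction hypothesis determine $\rho_{c+\ep_1}-\rho_c$. Replacing $c$ by
$c-\ep_1$ lengthens the cylinder by $s$ boxes, so by \eqref{bc} it raises the
order of $\rho_c$ in $p$ by $s$. Hence $\rho_{c-j\ep_1}\to0$ as $j\to\infty$,
and $\rho_c$ is determined by summation. \qed

\section{Irreducible Components of the Fusion Rules}

We prove Theorem~\ref{T2}. Poles of $\psi^\pm(z)$ will force certain double
coverings to lie in the same composition factor (Lemma~\ref{L1}). These
constraints connect all double coverings with a given pairing
(Lemma~\ref{L3}). The Pl\"ucker relations then separate different pairings.

The eigenvalue $\Psi_\omega$ attached to $Q(v)Q(v')\wt(\omega)$ determines
$\omega$. Indeed, the $y_f/p$ are independent, so $\Psi_\omega$ determines the
sum $h+h'$ of the heights of a splitting, and the increments of $h+h'$ give
$\omega$. For a subquotient $V$ of $M_I(v)\otimes M_J(v')$, let $V_\omega$ be
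the generalized eigenspace of $\Psi_\omega$. The order of the pole of
$\Psi_\omega$ at $z=u_f$ is $n_f(\omega)\le2$.

A {\it move} changes $\omega$ only on the spokes of a point $f$ with
$n_f(\omega)>0$. By \eqref{local} there are two kinds.
\begin{itemize}
\item If $n_f=1$, one curve enters and leaves the hexagon $f$, dividing it into
two arcs of odd length. The spokes can be filled in two ways: the curve follows
one arc, and the inner vertices of the other are covered by double edges.
\item If $n_f=2$, the rim is empty and there are three ways: three double
edges, a loop around $f$, or the other three double edges.
\end{itemize}
Successive fillings differ in weight by the factor $y_f$. Moves preserve
$\sigma(\omega)$.

\begin{lemma}\label{L1}
For every subquotient $V$, the number $2^{-l(\omega)}\dim V_\omega$ is
invariant under moves.
\end{lemma}

\begin{proof}
Put $\phi_\zeta(z)=\prod_i(1-q_i^{-1}\zeta/z)/(1-q_i\zeta/z)$. We first recall
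a standard argument (cf.\ \cite{Young}). Suppose the blocks of the $F_n$ from a
generalized eigenspace $V_\Psi$ to another one $V_{\Psi'}$ are not all zero. By
\eqref{rel}, $r\operatorname{ad}H_r$ acts on their span as the shift
$n\mapsto n+r$. Also $\operatorname{ad}H_1$ has a single eigenvalue
$\zeta\ne0$ there. Hence $\Psi'=\Psi\phi_\zeta$, and the block of $F_n$ is
$\zeta^n$ times a polynomial in $n$. The same holds for the blocks of $E_n$
from $V_{\Psi'}$ to $V_\Psi$.

Let $g_n(\Psi,\zeta)$ be the trace of $E_nF_0$ along
$V_\Psi\to V_{\Psi\phi_\zeta}\to V_\Psi$. Take the trace of the last relation
in \eqref{rel} over $V_\Psi$. Its right side is $\dim V_\Psi$ times the sum of
the residues of $z^{n-1}\Psi(z)$ in $\CC^\times$. Separating the exponentials
$\zeta^n$, we get
\[
\kappa_1\big(g_n(\Psi,\zeta)-g_n(\Psi/\phi_\zeta,\zeta)\big)
=\dim V_\Psi\cdot\operatorname{Res}_{z=\zeta}z^{n-1}\Psi(z)\qquad(n\in\ZZ).
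\]

Take $\zeta=u_f$. The eigenvalues $\Psi_\omega\phi_\zeta^j$ that can occur in
$V$ are those of the two or three fillings $\omega_0,\omega_1,\dots$ of the
spokes of $f$. On summing over them the left side cancels. So, with
$d_j=\dim V_{\omega_j}$, the function $\Psi_{\omega_0}\sum_jd_j\phi_\zeta^j$ is
regular at $z=\zeta$. With $w=\zeta/z$ we have
\[
1+\phi_\zeta=\frac{(1-w)\big(2+2w+2w^2-w\sum_i(q_i+q_i^{-1})\big)}{\prod_i(1-q_iw)} ,
\]
which by assumption has a simple zero at $w=1$. Therefore the polynomial
$\sum_jd_jY^j$, of degree at most $n_f$, is divisible by $(1+Y)^{n_f}$. This
gives $d_0=d_1$ for $n_f=1$, and $d_1=2d_0=2d_2$ for $n_f=2$.
\end{proof}

We next describe how moves push a curve to one side. Split $\omega$ into two
coverings with heights $h,h'$. The function $\delta=(h-h')/3$ jumps by one
across each curve and is otherwise locally constant. The sign of the jump can
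be chosen freely for each curve.

Let $\Gamma$ be a curve and let $S\subset\Lambda$ be the set of points on one
side of it (the inside, for a loop). Choose the splitting so that $\delta$ is
larger on that side. Let $\Phi\subset S$ be connected, possibly empty. Call the
points of $S\setminus\Phi$ {\it free}. Assume that they are finite in number
and that their hexagons touch no curve other than $\Gamma$.

A free point is a {\it peak} if $h$ is larger there than at all its neighbours
in $S$, and a {\it pit} if it is smaller. Using $h'$ gives the same notions. A
free point is {\it inner} if all six neighbours lie in $S$. It is a {\it neck}
if its neighbours in $S$ form at least two arcs of the rim. Since one side of a
curve is simply connected, deleting a neck disconnects $S$. Two operations are
available.
\begin{itemize}
\item[(a)] At an inner peak $n_f=2$, and moves lower both heights by 3. At an
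inner pit they raise both.
\item[(b)] A peak or pit that is neither inner nor a neck can be removed from
$S$. Indeed, by \eqref{incr}, on leaving $S$ across $\Gamma$ the height $h$
decreases and $h'$ increases. So a peak is a local maximum of $h$, and a pit is
a local minimum of $h'$. Lower $h$, or raise $h'$, at this point. The covering
being changed has no dimer on the rim, so the only occupied rim arrows are
those crossed by $\Gamma$. There are two of them, or none if $\Gamma$ is the
loop around $f$. Thus $n_f>0$ and the change is a move.
\end{itemize}
Lowering inner peaks repeatedly must stop, because the other heights stay
fixed. The same is true of raising inner pits. Call $\omega$ {\it tight} if no
sequence of operations (a) makes (b) possible. Each use of (b) removes a free
point, so we can always reach a tight configuration.

\begin{lemma}\label{L2}
In a tight configuration, every peak and every pit is inner.
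\end{lemma}

\begin{proof}
It suffices to exclude necks. If $f$ is a neck, some component $C$ of
$S\setminus\{f\}$ misses the connected set $\Phi$. Choose $f$ and $C$ with
$|C|$ minimal. Then $C$ contains no neck $f'$, since a component of
$S\setminus\{f'\}$ not containing $f$ would be a proper subset of $C$.

Some neighbour $f''\in C$ of $f$ touches $\Gamma$: take the end of an arc of
the rim. Suppose $h(f'')>h(f)$. Lower the inner peaks in $C$ as long as
possible. This does not change $h(f)$ or $h(f'')$. So the maximum of $h$ on
$C\cup\{f\}$ is attained in $C$, at a peak that is neither inner nor a neck.
This contradicts tightness. If $h(f'')<h(f)$, use pits instead.
\end{proof}

We shall combine this with a maximum principle:
\begin{equation}\label{max}
\parbox{0.82\textwidth}{if there is no peak, and a height function $\tilde h$
equals $h$ on $\Phi$, then $h\le\tilde h$ on $S$.}
\end{equation}
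To see this, suppose that $h-\tilde h$ has a positive maximum on $S$. Among the
points attaining it, all free, choose one with the largest $h$. It has a higher
neighbour in $S$. By \eqref{incr}, $h-\tilde h$ does not decrease on passing to
that neighbour, which is a contradiction. Likewise, if there is no pit and
$\tilde h'=h'$ on $\Phi$, then $h'\ge\tilde h'$ on $S$.

\begin{lemma}\label{L3}
Every double covering is connected by moves to one without loops. Any two
double coverings with the same pairing are connected by moves.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an innermost loop, take $\Phi=\emptyset$, and pass to a tight
configuration. If the loop survived, we could lower the inner peaks as long as
possible. The maximum of $h$ on $S$ would then contradict Lemma~\ref{L2}. So
the loops can be removed one by one.

Now let $\omega,\tilde\omega$ have no loops and the same pairing. They agree
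outside a large disc. The {\it inside} of the path joining $a<b$ is the side
that faces the interval $(a,b)$ at infinity. Split both configurations so that
$\delta$ is larger on the inside of every path. Normalize the heights so that
$h=\tilde h$ and $h'=\tilde h'$ outside the disc.

We treat the pairs in turn, nested pairs first. At each step we make the two
paths coincide, together with the configurations inside them. Let
$\Gamma,\tilde\Gamma$ be the paths of the current pair, with insides
$S,\tilde S$. Let $\Phi$ consist of the points of $S$ outside the disc, and of
the points that lie inside or touch a path nested under $\Gamma$. This set is
connected and is the same for both configurations. On it $h=\tilde h$ and
$h'=\tilde h'$. Moves at free points do not disturb the earlier steps. Make
both configurations tight.

Let $\partial S$ be the set of points of $S$ that touch $\Gamma$. Operation (a)
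does not change the heights on $\partial S$. By Lemma~\ref{L2}, it can be used
to eliminate all peaks, or else all pits. So \eqref{max} and its analogue give
\[
\tilde h\ge h,\qquad \tilde h'\le h',\qquad\text{hence}\quad
\tilde\delta\ge\delta\quad\text{on }\partial S .
\]
On $\partial S$ the function $\delta$ has a constant value $\delta_0$, and just
outside $\tilde\Gamma$ we have $\tilde\delta=\delta_0-1$. The set $\partial S$
is connected and lies in $\tilde S$ near infinity. It therefore lies in
$\tilde S$ entirely. The complement of $\tilde S$ is connected, misses
$\partial S$, and contains points outside $S$. So it misses $S$, that is,
$S\subset\tilde S$. By symmetry $S=\tilde S$ and $\Gamma=\tilde\Gamma$.

Now eliminate all peaks in both configurations. Applying \eqref{max} in both
directions gives $h=\tilde h$ on $S$. Also $\delta=\tilde\delta$ there, so this
step is complete.

When all paths have been treated, take $S=\Lambda$. Let $\Phi$ consist of the
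points outside the disc and the points that lie inside or touch a path. All
free points are now inner. Eliminating the peaks in both configurations makes
them equal, again by \eqref{max}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} Let $(I',J')$ run over the pairs of
states with the same intersection and union as $(I,J)$. To a function
$m(I',J')$ attach the tensor
\[
\hat m=\sum_{(I',J')}(-1)^{\sum_{b\in I'\setminus J'}r(b)}\,m(I',J')\,|I'\rangle
\ \in\ (\CC^2)^{\otimes\Delta},
\]
where $|I'\rangle$ has spin up on $I'\setminus J'$ and spin down on
$J'\setminus I'$. It has weight zero. The function $m$ satisfies the linear
relations \eqref{H} exactly when $\hat m$ is killed by the total lowering
operator, that is, when $\hat m$ is $sl_2$-invariant.

The invariants have dimension $C_N$. By Theorem~\ref{T4}, the products
$\tau_{I'}\tau_{J'}$ therefore span a space of dimension $C_N$. By \eqref{TL}
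they lie in the span of the $C_N$ series $Z_\sigma$. Hence every $Z_\sigma$ is
nonzero.

Let $V$ be a subquotient of some $M_{I'}(v)\otimes M_{J'}(v')$. By
Lemmas~\ref{L1} and \ref{L3}, the number $2^{-l(\omega)}\dim V_\omega$ depends
only on $\sigma(\omega)$. It is 0 or 1, as one sees from an $\omega$ without
loops. Thus
\[
\chi(V)=Q(v)Q(v')\sum_{\sigma\in\Sigma(V)}Z_\sigma
\]
for some set of pairings $\Sigma(V)$. In particular the tensor products have
finite length.

Let $V$ be irreducible, and let $m(I',J')$ be its multiplicity in
$M_{I'}(v)\otimes M_{J'}(v')$. By Theorem~\ref{T1} and the injectivity of
$\chi$, the tensor $\hat m$ is a nonzero invariant. Let $\sigma\in\Sigma(V)$.
If $m(I',J')\ne0$, the monomials of $Z_\sigma$ occur in $\tau_{I'}\tau_{J'}$,
so $\sigma$ is compatible with $(I',J')$. Thus, for each pair of $\sigma$, the
component of $\hat m$ with both spins up vanishes. By invariance the whole
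triplet component of that pair vanishes. So $\hat m$ is proportional to the
product of singlets along $\sigma$. This product determines $\sigma$, and
therefore $\Sigma(V)$ has exactly one element. Now \eqref{TL} gives
\eqref{decomp}. The $L_\sigma$ are distinct and independent of $(I',J')$, since
irreducible modules are determined by their $q$-characters.

Finally, arrange $\Delta$ on a circle and group it into maximal blocks lying in
$I$ or in $J$. If there are at most two blocks, there is just one compatible
pairing. Otherwise there are at least four. Pair off and delete adjacent points
at one boundary between blocks until some block has a single point. That point
can be paired with either of its two neighbours. Both choices extend to
compatible pairings, by deleting adjacent opposite points repeatedly. This
proves the irreducibility criterion. \qed

\section{Conclusion}

The MacMahon $T$-matrices of the quantum toroidal algebra of $gl_1$ are
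Pl\"ucker coordinates on the three-component Sato Grassmannian, with the shifts
of the spectral parameter as the charges. The Hirota equations generate all
their relations in the Grothendieck ring. Together with the boundary condition
at $p=0$, they determine the $q$-characters from the vacuum ones. Each bilinear
term splits into irreducible $T$-matrices according to non-crossing pairings.

We have assumed generic $q_i$ and generic levels. Theorem~\ref{T2} does not
cover the resonant levels, at which the Fock modules appear as subquotients.
Nor does it describe the extensions between the factors $L_\sigma$. We leave
both questions open.

\end{document}
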